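# The Non-Elementary Cost of Confluence in the λ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Confluence* guarantees that two β-reductions issued from one term can be prolonged until they meet. It does not say how long the prolongations must be. Ketema and Simonsen bounded their length by a function in the fourth level of the Grzegorczyk hierarchy, leaving open whether an elementary bound exists.

We show that none does. There are terms of size $O(n)$ with two reductions of at most $n$ steps that can only be joined in a number of steps given by a tower of exponentials of height $\Omega(n)$. This height is optimal up to a constant factor. The terms are simply typed and non-erasing, and the two reductions are call-by-value. As a consequence, confluence is not provable in elementary arithmetic.

The proof combines a two-coloured calculus with a *non-idempotent intersection type system*, in which the cardinality of one multi-type witnesses the tower. The same system shows that the cost drops to a single exponential when one of the terms to be joined is normal.

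## 1. Introduction

The λ-calculus allows redexes to be contracted in any order. The Church–Rosser theorem [CR36] justifies this freedom: every *peak* $u_1 \;{}^*\!\!\leftarrow t \to^* u_2$ can be closed by a *valley* $u_1 \to^* r \;{}^*\!\!\leftarrow u_2$. Since a step on one side may duplicate the work done on the other, the valley can be longer than the peak. This paper determines by how much.

**Bounds for Confluence.** Ketema and Simonsen [KS13] introduced the *valley size* $\mathrm{vs}(m,n)$. It is the number of steps needed, in the worst case, to close a peak of length $n$ issued from a term of size $m$. For orthogonal first-order rewriting systems they proved an exponential bound. For the λ-calculus they obtained a bound in the Grzegorczyk class $\mathcal E^4$, the first one beyond the elementary functions. Fujita [Fuj18] later gave bounds at the same level for arbitrary conversions.

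To our knowledge, it has remained open whether $\mathrm{vs}$ has an elementary bound. The non-elementary lower bounds for *normalisation* [Sta79, Bec01] do not decide the matter, because a valley need not come anywhere near a normal form. Moreover, the closely related standardisation theorem does admit an elementary bound [Xi99].

**Counting with Types.** In a non-idempotent intersection type system [Gar94, dC18], an argument receives a *multiset* of types, with one element for each of its uses. Tight systems [AGK20] refine this into exact measures. They do so by separating the *consuming* constructors, which evaluation destroys, from the *persistent* ones, which reach the normal form (see also [KV20]).

Barenbaum, Kesner and Milicich [BKM26] apply this method to useful call-by-value. In their system, the cardinality of the multi-type of an abstraction is the number of times it is called, and a single constant types the *structures*, which never take part in a redex. Exact subject reduction and expansion then let them compare calculi without relating their reductions step by step.

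**Motivation and Goal.** We use that method to analyse valleys, which are far too long to be followed step by step. The system of [BKM26] concerns weak reduction, so we work with a variant of the system of [AGK20] for full reduction. We also reverse the usual direction of the argument. We first write down a multi-type of enormous cardinality but small depth, and then show that a small term can be typed with it. Its normal form must therefore be enormous.

It remains to force the valley to reach that normal form. For this we split the redexes into two colours that communicate only through ground terms. Either colour can be exhausted in linearly many steps, but a common reduct has to exhaust both. Changes of colour are implemented by η-expansions. This is inspired by Asperti and Mairson [AM01], who use η-expansion to obtain non-elementary work from few *parallel* steps of optimal reduction. Our peaks consist of ordinary single steps.

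**Contributions and Structure of the Paper.** Let $\mathrm{tow}(0):=1$ and $\mathrm{tow}(h+1):=2^{\mathrm{tow}(h)}$. Our main result (Corollary 6.3) is that, for all sufficiently large $n$ and all $m\ge 6n$,
$$\mathrm{tow}(\lfloor n/24\rfloor-6)\;\le\;\mathrm{vs}(m,n)\;\le\;m^{\mathrm{tow}(3n+2)}.$$
The lower bound settles the problem. The upper bound refines the usual argument by parallel reduction, and is polynomial in $m$ for each fixed $n$.

Section 2 fixes notation. Section 3 presents the type system $\mathcal T$ and proves an exponential bound for conversions that end in a normal form (Theorem 3.4). Section 4 introduces the coloured calculus and builds short peaks whose only common reduct is normal (Proposition 4.4). Section 5 types a coloured term of linear size with a multi-type of tower cardinality (Proposition 5.4). Section 6 assembles the bounds and draws their consequences.

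## 2. Preliminaries

**Terms** are given by $t,u,r ::= x \mid \lambda x.t \mid t\,u$ and are taken up to α-equivalence. The **size** $|t|$ is the number of nodes of $t$. A **value** is a variable or an abstraction.

We write $\to$ for β-reduction, the closure of $(\lambda x.r)\,u\to r\{x:=u\}$ under *all* contexts. Since $|r\{x:=u\}|\le|r|\cdot|u|$, we have
$$t\to t'\quad\text{implies}\quad|t'|\le|t|^2.\tag{1}$$
A **conversion** of length $n$ is a sequence $t_0,\dots,t_n$ with $t_i\to t_{i+1}$ or $t_{i+1}\to t_i$ for every $i<n$. We freely use confluence and uniqueness of normal forms [Bar84].

A **peak of length $n$** consists of two reductions $t\to^*u_1$ and $t\to^*u_2$, each of at most $n$ steps. Its **source** is $t$ and its **ends** are $u_1$ and $u_2$. The **valley size** $\mathrm{vs}(m,n)$ is the least $v$ with the following property: in every peak of length $n$ whose source has size at most $m$, the ends reduce to a common term in at most $v$ steps each.

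Every elementary function is bounded by a tower of exponentials of fixed height in its arguments. In particular, none dominates $h\mapsto\mathrm{tow}(h)$.

## 3. The Type System $\mathcal T$

This section defines system $\mathcal T$ and describes how its counters evolve along a step. We then apply it to conversions that end in a normal form.

### 3.1. Types and Rules

Types and multi-types are given by
$$\sigma,\tau ::= \mathsf s\mid\mathsf a\mid M\to\sigma,\qquad\qquad M,X,Y,Z::=[\sigma_i]_{i\in I}\quad(I\text{ finite}).$$
The **constant** $\mathsf s$ is meant for terms that evaluate to a variable applied to zero or more arguments. The constant $\mathsf a$ is meant for abstractions that are never applied. Multiset union is written $\uplus$.

An **environment** $\Gamma$ maps variables to multi-types, almost all of them empty. We write $\Gamma+\Delta$ for pointwise union, and $\Gamma;x:M$ for the extension of an environment with $\Gamma(x)=[\,]$. A multi-type or an environment is **inert** if it contains no type other than $\mathsf s$.

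The notation $\Delta\vdash u:[\sigma_i]_{i\in I}$ stands for a family of judgements $\Delta_i\vdash u:\sigma_i$ with $\Delta=+_{i\in I}\Delta_i$. When $I$ is empty, $u$ is left untyped. The rules are:

$$\frac{}{x:[\sigma]\vdash x:\sigma}\;\mathrm{var}\qquad\quad
\frac{\Gamma;x:M\vdash t:\sigma}{\Gamma\vdash\lambda x.t:M\to\sigma}\;\mathrm{absC}\qquad\quad
\frac{\Gamma\vdash t:M\to\sigma\qquad\Delta\vdash u:M}{\Gamma+\Delta\vdash t\,u:\sigma}\;\mathrm{appC}$$

$$\frac{\Gamma;x:M\vdash t:\sigma\qquad M\text{ inert}\qquad\sigma\in\{\mathsf s,\mathsf a\}}{\Gamma\vdash\lambda x.t:\mathsf a}\;\mathrm{absP}\qquad\quad
\frac{\Gamma\vdash t:\mathsf s\qquad\Delta\vdash u:M\qquad M\in\{[\,],[\mathsf s],[\mathsf a]\}}{\Gamma+\Delta\vdash t\,u:\mathsf s}\;\mathrm{appP}$$

The system is relevant: if $\Gamma\vdash t:\sigma$ and $x$ is not free in $t$, then $\Gamma(x)=[\,]$. A derivation $\Phi$ has three **counters**:

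- $\mathrm{con}(\Phi)$ is the number of appC rules;
- $\mathrm{per}(\Phi)$ is the number of absP and appP rules;
- $\mathrm{ax}(\Phi)$ is the number of var rules.

Every rule other than var has a premise, so $\mathrm{ax}(\Phi)\ge1$.

A derivation is **tight** if its conclusion has an inert environment and a constant type. It is **full** if it never uses appP with $M=[\,]$. Full derivations will give upper bounds. Derivations that are not full describe only part of the normal form, which suffices for lower bounds.

### 3.2. Reduction and Expansion

**Lemma 3.1 (Substitution and Anti-Substitution).** *Let $x$ not be free in $u$. The derivations of $\Gamma\vdash r\{x:=u\}:\sigma$ are exactly those obtained as follows. Take a derivation of $\Gamma_1;x:M\vdash r:\sigma$ and a family of derivations of $\Gamma_2\vdash u:M$, with $\Gamma=\Gamma_1+\Gamma_2$. Replace the axioms for $x$, one for one, by the members of the family that have the same types.*

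*Proof.* Both directions are by induction on $r$. If $r=x$, then $M=[\sigma]$. If $r$ is another variable, then $M=[\,]$.

If $r=\lambda y.r'$, we may assume that $y$ is not free in $u$. By relevance, the replacement does not change the multi-type of $y$, so the same rule applies before and after it.

If $r$ is an application, the first direction distributes the family among the premises according to their multi-types for $x$. The converse takes the union of the families that the induction hypothesis gives for the premises. ∎

**Proposition 3.2 (Exact Subject Reduction and Expansion).** *Let $t\to t'$.*

1. *Let $\Phi$ derive $\Gamma\vdash t:\sigma$, and let $d$ be the number of its subderivations whose subject is the contracted redex occurrence. Then some $\Phi'$ derives $\Gamma\vdash t':\sigma$, with*
$$\mathrm{con}(\Phi')=\mathrm{con}(\Phi)-d,\qquad\mathrm{per}(\Phi')=\mathrm{per}(\Phi),\qquad\mathrm{ax}(\Phi')\le\mathrm{ax}(\Phi).$$
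2. *Let $\Phi'$ derive $\Gamma\vdash t':\sigma$. Then some $\Phi$ derives $\Gamma\vdash t:\sigma$, with*
$$\mathrm{con}(\Phi)\le\mathrm{con}(\Phi')+\mathrm{ax}(\Phi'),\qquad\mathrm{per}(\Phi)=\mathrm{per}(\Phi'),\qquad\mathrm{ax}(\Phi)\le2\,\mathrm{ax}(\Phi').$$

*Both constructions preserve fullness.*

*Proof.* Let $(\lambda x.r)\,u$ be the redex.

(1) An abstraction cannot have type $\mathsf s$. So each of the $d$ subderivations ends with appC, and its left premise ends with absC. By Lemma 3.1, we can replace it by a derivation of $r\{x:=u\}$ with the same environment and type. This deletes one appC rule, one absC rule and the axioms for $x$, and keeps every other rule.

(2) Apply Lemma 3.1 to each subderivation of $\Phi'$ whose subject is the contractum, and add an absC rule and an appC rule. These subderivations are pairwise disjoint and each contains an axiom. Hence at most $\mathrm{ax}(\Phi')$ appC rules are added.

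One new axiom is added for each subderivation that types a substituted copy of $u$. These are also pairwise disjoint, so at most $\mathrm{ax}(\Phi')$ axioms are added. Every other rule is kept. ∎

**Lemma 3.3 (Tight Derivations).**

1. *A normal term $t$ has a full tight derivation with $\mathrm{con}=0$ and $\mathrm{ax}\le|t|$.*
2. *Every tight derivation $\Phi$ of a normal term $t$ satisfies $\mathrm{per}(\Phi)\le|t|$.*
3. *In a full tight derivation of a term that is not normal, the leftmost redex is typed at least once.*

*Proof.* For (1), give type $\mathsf s$ to all variables and use only persistent rules, typing every argument once.

The other items follow by induction on $t$ from two observations.

- A tight derivation of an abstraction ends with absP, and its premise is tight.
- In a tight derivation of $x\,t_1\cdots t_k$, the head variable has type $\mathsf s$. So all $k$ applications are typed by appP, and each $t_i$ is typed at most once, tightly. If the derivation is full, each $t_i$ is typed exactly once.

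A normal term has one of these two shapes. Thus no node is typed twice, which gives (2).

For (3), the observations let us descend into the body, or into the first argument that is not normal. The remaining shape is $(\lambda x.r)\,u\,t_1\cdots t_k$. Its head redex is typed because both application rules type their left subterm. ∎

### 3.3. Conversions to Normal Form

**Theorem 3.4 (Joining a Normal Form).** *Suppose a conversion of length $n$ relates $t$ to a normal term $u$. Then leftmost reduction takes $t$ to $u$ in at most $(2^n-1)\,|u|$ steps.*

*Proof.* Take the derivation of $u$ given by Lemma 3.3(1), and transport it along the conversion by Proposition 3.2. By induction on $j$, after $j$ steps we have a full tight derivation with $\mathrm{ax}\le2^j|u|$ and $\mathrm{con}\le(2^j-1)|u|$. For $j=n$ it types $t$.

By Lemma 3.3(3) and Proposition 3.2(1), each leftmost step from $t$ strictly decreases $\mathrm{con}$. Leftmost reduction therefore stops within the stated bound. It stops at $u$, by uniqueness of normal forms. ∎

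An exponential is unavoidable for leftmost reduction. Let $N_0:=\lambda x.x$ and $N_{j+1}:=(\lambda f.\lambda x.f(f\,x))\,N_j$. Then $N_j\,z$ reduces to $z$ in $3j+1$ innermost steps, while leftmost reduction takes at least $2^j$ steps.

By Theorem 3.4 and (1), a peak with a normal end can be closed in elementary length. We must therefore look for peaks in which *both* ends are far from normal.

## 4. The Coloured Calculus

We now single out a class of λ-terms whose redexes fall into two independent colours. In Section 4.1 we show that an exhausted colour never reappears. In Section 4.2 we show how to exhaust a colour quickly.

### 4.1. Coloured Terms

There are two **colours**, black $\bullet$ and white $\circ$. We let $\kappa$ range over them and write $\bar\kappa$ for the other colour. The **sorts** are $o$ and the pairwise distinct symbols $A_j^\kappa$ for $j\ge1$. We set $A_0^\kappa:=o$. The sort $A_{j+1}^\kappa$ should be read as the simple type $A_j^\kappa\to o$ with an arrow of colour $\kappa$.

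Four variables are **reserved** and never bound: $\mathtt z$, $\mathtt c$, and the **tags** $\mathtt g_\bullet$ and $\mathtt g_\circ$. The variable $\mathtt z$ has sort $o$. Every non-reserved variable has a sort, and each sort has infinitely many variables. We abbreviate
$$\lambda^\kappa x.t\;:=\;\lambda x.\,\mathtt g_\kappa\,t.$$

**Coloured terms** and their sorts are defined inductively:

- a variable of sort $A$ is a term of sort $A$;
- if $t,u:o$, then $\mathtt c\,t\,u:o$ and $\mathtt g_\kappa\,t:o$;
- if $x:A_j^\kappa$ is a non-reserved variable and $t:o$, then $\lambda^\kappa x.t:A_{j+1}^\kappa$;
- if $t:A_{j+1}^\kappa$ and $u:A_j^\kappa$, then $t\,u:o$.

Coloured terms are ordinary λ-terms, reduced by ordinary β-reduction. A **$\kappa$-redex** is a term of the form $(\lambda x.\mathtt g_\kappa\,r)\,u$. This notion refers only to the syntax of the λ-term and not to sorts. Every redex of a coloured term is black or white. A term is **$\kappa$-normal** if it contains no $\kappa$-redex.

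**Lemma 4.1 (Coloured Substitution).** *Let $r$ and $u$ be coloured terms, and let $x$ be a non-reserved variable of the sort of $u$. Then $r\{x:=u\}$ is a coloured term of the sort of $r$. If moreover $r$ and $u$ are $\kappa$-normal and $x$ has sort $A_j^{\bar\kappa}$ for some $j\ge0$, then $r\{x:=u\}$ is $\kappa$-normal.*

*Proof.* The first claim is by induction on $r$. For the second, a redex of $r\{x:=u\}$ arises in one of three ways. It may lie in a copy of $u$. It may be an instance of a redex of $r$, which has the same tag. Or it may come from a subterm $x\,r'$ when $u$ is an abstraction, in which case $u$ has sort $A_j^{\bar\kappa}$ and tag $\mathtt g_{\bar\kappa}$. In no case is it a $\kappa$-redex. ∎

**Proposition 4.2 (Separation of Colours).** *Coloured terms are closed under reduction, and so are $\kappa$-normal coloured terms. Consequently, any common reduct of a $\bullet$-normal coloured term and a $\circ$-normal coloured term is normal.*

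*Proof.* A redex has sort $o$, and so does its contractum by Lemma 4.1. This gives the first claim.

A redex of a $\kappa$-normal term has the form $(\lambda^{\bar\kappa}x.r)\,u$ with $x:A_j^{\bar\kappa}$. Its contractum $\mathtt g_{\bar\kappa}(r\{x:=u\})$ is $\kappa$-normal by Lemma 4.1. It is not an abstraction, so it forms no new redex with its context. The redexes that surround it keep their tags. Thus the reduct is $\kappa$-normal.

A common reduct as in the statement is therefore a coloured term with no black redex and no white redex. ∎

### 4.2. Changing Colours

The **coercion** of a term $t:A_j^\kappa$ is the term $\lceil t\rceil:A_j^{\bar\kappa}$ defined by
$$\lceil t\rceil:=t\quad\text{if }j=0,\qquad\qquad\lceil t\rceil:=\lambda^{\bar\kappa}x.\,t\,\lceil x\rceil\quad\text{if }j\ge1,$$
where $x:A_{j-1}^{\bar\kappa}$ is fresh. Coercion commutes with substitution, and $|\lceil t\rceil|=|t|+5j$.

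The **$\kappa$-commands** $G$ and **$\kappa$-programs** $V$ are the coloured terms generated by
$$G::=w\mid\mathtt c\,G\,G\mid x\,V,\qquad\qquad V::=w\mid\lambda^\kappa y.G,$$
where $w$ ranges over variables of sort $o$, and $x$ over variables of sorts $A_{j+1}^\kappa$. They are normal terms. A subterm $x\,V$ is a **call**, and $\#t$ denotes the number of calls in $t$. A **value step** contracts a redex whose argument is a value.

**Lemma 4.3 (Recolouring).** *Let $G$ be a $\kappa$-command. Let $\theta$ be a substitution that sends each non-reserved free variable $x:A_j^\kappa$ of $G$ to $\lceil x'\rceil$, for some variable $x':A_j^{\bar\kappa}$. Then $G\theta$ reduces to a normal form in at most $2\,\#G$ value steps.*

*Proof.* By induction on $G$. If $G$ is a variable of sort $o$, then so is $G\theta$. If $G=\mathtt c\,G_1\,G_2$, apply the induction hypothesis twice.

Let $G=x\,V$ with $x:A_{j+1}^\kappa$. Then $V\theta$ is a value, and
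$$G\theta=(\lambda^\kappa y.\,x'\lceil y\rceil)\,(V\theta)\;\to\;\mathtt g_\kappa\,(x'\,\lceil V\theta\rceil).$$
If $j=0$, then $\lceil V\theta\rceil$ is a variable and the result is normal. Otherwise $V=\lambda^\kappa y.G'$, and a second value step gives
$$\lceil V\theta\rceil=\lambda^{\bar\kappa}y'.\,(V\theta)\,\lceil y'\rceil\;\to\;\lambda^{\bar\kappa}y'.\,\mathtt g_\kappa\,(G'\theta'),$$
where $\theta'$ extends $\theta$ by $y\mapsto\lceil y'\rceil$. By the induction hypothesis, $G'\theta'$ normalises in at most $2\,\#G'=2\,\#G-2$ value steps. The whole term is then normal. ∎

**Proposition 4.4 (Short Peaks).** *Let $k\ge1$. Let $V_\bullet:A_{k+1}^\bullet$ be a black program and $V_\circ:A_k^\circ$ a white program, all of whose free variables are reserved. Then*
$$t:=V_\bullet\,\lceil V_\circ\rceil$$
*is the source of a peak of value steps, of length $1+2\max(\#V_\bullet,\#V_\circ)$, such that every common reduct of its ends is normal.*

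*Proof.* Write $V_\bullet=\lambda^\bullet x.G_\bullet$ and $V_\circ=\lambda^\circ y.G_\circ$.

*The black side.* Let $x':A_k^\circ$ be fresh. By Lemma 4.3, $G_\bullet\{x:=\lceil x'\rceil\}$ reduces to a normal term $N$ in at most $2\,\#V_\bullet$ value steps. Substituting the value $V_\circ$ for $x'$ throughout this reduction gives
$$t\;\to\;\mathtt g_\bullet(G_\bullet\{x:=\lceil V_\circ\rceil\})\;\to^*\;\mathtt g_\bullet(N\{x':=V_\circ\}).$$
The last term is $\bullet$-normal by Lemma 4.1.

*The white side.* We have
$$\lceil V_\circ\rceil=\lambda^\bullet y'.\,V_\circ\lceil y'\rceil\;\to\;\lambda^\bullet y'.\,\mathtt g_\circ(G_\circ\{y:=\lceil y'\rceil\}).$$
By Lemma 4.3, this reaches a normal term $N'$ in at most $2\,\#V_\circ$ further value steps. The only redex of $V_\bullet\,N'$ is at its root and is black. So $V_\bullet\,N'$ is $\circ$-normal.

We conclude by Proposition 4.2. ∎

**Example 4.5.** Take $V_\bullet=\lambda^\bullet f.f\,\mathtt z$ and $V_\circ=\lambda^\circ x.\mathtt c\,x\,x$. The ends of the peak are
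$$\mathtt g_\bullet(\mathtt g_\bullet(V_\circ\,\mathtt z))\qquad\text{and}\qquad V_\bullet\,(\lambda^\bullet y.\,\mathtt g_\circ(\mathtt c\,y\,y)).$$
They meet only at $\mathtt g_\bullet(\mathtt g_\bullet(\mathtt g_\circ(\mathtt c\,\mathtt z\,\mathtt z)))$. The tags matter here. Without them, the two ends would already meet at $(\lambda x.\mathtt c\,x\,x)\,\mathtt z$, which is not normal.

## 5. Typing a Tower

To apply Proposition 4.4, we need programs with few calls whose interaction has a huge normal form. Programs are fully η-expanded, so a variable of sort $A_k^\kappa$ passed as an argument costs about $k$ calls. For a linear bound we can afford only a constant number of these.

Our program therefore has a fixed skeleton that iterates by self-application, and the index of its sort limits the number of iterations. We define it in Section 5.1 and type it in Sections 5.2 and 5.3. Colours are omitted from sorts when they are all equal to $\kappa$.

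### 5.1. The Program

Self-application requires moving between consecutive sorts. We do so with terms modelled on Scott's embedding–projection pairs [Sco72].

For $i\ge1$, the **shifts of index $i$** are the program $x{\uparrow}:A_{i+1}$, for a variable $x:A_i$, and the program $x{\downarrow}:A_i$, for a variable $x:A_{i+1}$. For $i\ge2$ they are
$$x{\uparrow}:=\lambda^\kappa y.\,x\,(y{\downarrow}),\qquad\qquad x{\downarrow}:=\lambda^\kappa y.\,x\,(y{\uparrow}),$$
where the inner shifts have index $i-1$. For $i=1$ they are
$$x{\uparrow}:=\lambda^\kappa y.\,\mathtt c\,(x\,\mathtt z)\,(y\,\mathtt z),\qquad\qquad x{\downarrow}:=\lambda^\kappa y.\,\mathtt c\,\bigl(x\,(\lambda^\kappa w.\mathtt c\,w\,w)\bigr)\,y.$$
These last two terms will never be typed. They are chosen so that no variable is erased. A shift of index $i$ has at most $i+1$ calls and size at most $5i+12$.

Fix $k\ge4$ and variables $p:A_k$ and $q,y,e:A_{k-2}$. For a variable $v:A_{k-2}$, define the command
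$$x\cdot v:=x\,(v{\downarrow})\quad\text{if }x:A_{k-2},\qquad\qquad p\cdot v:=p\,(v{\uparrow}).$$
The shifts used here have index $k-3$ and $k-2$ respectively. For $x\in\{p,q\}$, let
$$\begin{aligned}
S(x)&:=\lambda^\kappa e.\;\mathtt c\,(y\cdot e)\,(x\cdot e),\\
Q(x)&:=\lambda^\kappa y.\;\mathtt c\,(x\cdot y)\,(p\;S(x)),\\
P(x)&:=p\;Q(x),\\
U_k^\kappa&:=\lambda^\kappa p.\;\mathtt c\,\bigl(p\,(\lambda^\kappa q.P(q))\bigr)\,(P(p)).
\end{aligned}$$
These abbreviations are textual: the binders $y$, $q$ and $p$ capture the corresponding variables. The term $U_k^\kappa$ is a $\kappa$-program of sort $A_{k+1}^\kappa$, and its free variables are reserved.

Each command $x\cdot v$ has at most $k$ calls and size at most $5k+4$. Hence $P(x)$ has at most $3k+2$ calls and size at most $15k+28$, and
$$\#U_k^\kappa\le6k+5,\qquad\qquad|U_k^\kappa|\le30k+67.\tag{2}$$

For intuition, ignore shifts and tags, and read $\mathtt c$ as a choice $+$. Then $P(x)$ is $p\,(x+\lambda y.\,p\,(y+x))$. This is continuation-passing style [Plo75], with the argument and the continuation of a function packed into one sum. The first branch of $U_k^\kappa$ acts as the numeral two: it returns the composite of its argument with itself. The second branch applies the current numeral to two and restarts the program on the result. The typing derivations below select the intended summand at every use.

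### 5.2. The Types of the Program

We write $\neg M:=M\to\mathsf s$. The **negative types** are generated by $\sigma::=\neg[\sigma_i]_{i\in I}$. Their **depth** is $d(\neg M):=1+d(M)$, where $d(M)$ is the greatest depth of an element of $M$ and $d([\,])=0$. All multi-types named in the rest of this section consist of negative types. We put
$$X\Rightarrow Y\;:=\;\neg(X\uplus[\neg Y]).$$
This is the type of a function that uses its argument according to $X$ and calls its continuation once, on a result of multi-type $Y$. Note that $d(X\Rightarrow Y)\le2+\max(d(X),d(Y))$.

Reserved variables always receive the type $\mathsf s$, and we omit them from environments. The following rules are then derivable.

- **(Abs)** If $\Gamma;x:M\vdash t:\mathsf s$, then $\Gamma\vdash\lambda^\kappa x.t:\neg M$.
- **(Stop)** $\vdash\lambda^\kappa x.t:\neg[\,]$.
- **(Choice)** If $\Gamma\vdash t_1:\mathsf s$ or $\Gamma\vdash t_2:\mathsf s$, then $\Gamma\vdash\mathtt c\,t_1\,t_2:\mathsf s$.
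- **(Call)** If $\Gamma\vdash u:M$, then $\Gamma+x:[\neg M]\vdash x\,u:\mathsf s$.

The first two use appP for the tag, followed by absC, and (Stop) leaves $t$ untyped. (Choice) uses appP twice and leaves one argument untyped. (Call) uses var and appC. In particular, a derivation ending with (Abs) has $\mathrm{per}\ge1$.

Coercions and shifts behave as the identity on types of small depth, *whatever the cardinalities of the multi-types involved*.

**Lemma 5.1 (Transparency).** *Let $\sigma=\neg M$ be a negative type.*

1. *If $t$ has sort $A_j^\kappa$, $\Gamma\vdash t:\sigma$ and $d(\sigma)\le j$, then $\Gamma\vdash\lceil t\rceil:\sigma$.*
2. *If $V$ is a shift of $x$ of index $i>d(\sigma)$, then $x:[\sigma]\vdash V:\sigma$.*
3. *If $d(\sigma)\le k-3$, then $x:[\sigma];v:M\vdash x\cdot v:\mathsf s$.*

*Proof.* (1) By induction on $j$. Since $j\ge d(\sigma)\ge1$, we have $\lceil t\rceil=\lambda^{\bar\kappa}x.t\lceil x\rceil$. Applying the induction hypothesis to an axiom for each element of $M$ gives $x:M\vdash\lceil x\rceil:M$. Conclude by appC and (Abs).

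(2) By induction on $i$. Since $i\ge2$, we have $V=\lambda^\kappa y.x\,V'$, where $V'$ is a shift of $y$ of index $i-1>d(M)$. The induction hypothesis gives $y:M\vdash V':M$. Conclude by (Call) and (Abs).

(3) The shift in $x\cdot v$ has index at least $k-3>d(M)$. Apply (2) to each element of $M$, and then (Call). ∎

**Lemma 5.2 (Two Successive Calls).** *Let $X,Y,Z$ have depth at most $k-3$, and let $x\in\{p,q\}$. Then*
$$(x:X\uplus Z)+\bigl(p:[\,X\Rightarrow Y,\;\neg(Y\uplus Z)\,]\bigr)\;\vdash\;P(x):\mathsf s.$$

*Proof.* Lemma 5.1(3), followed by (Choice) and (Abs), gives
$$\begin{aligned}
y:[\sigma]&\vdash S(x):\sigma&&\text{for }\sigma\text{ in }Y,\\
x:[\sigma]&\vdash S(x):\sigma&&\text{for }\sigma\text{ in }Z,\\
x:[\sigma]&\vdash Q(x):\sigma&&\text{for }\sigma\text{ in }X.
\end{aligned}$$
The first two lines together give $y:Y;x:Z\vdash S(x):Y\uplus Z$. By (Call), (Choice) and (Abs),
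$$(x:Z)+(p:[\neg(Y\uplus Z)])\;\vdash\;Q(x):\neg Y.$$
Together with the third line, this gives $Q(x)$ the multi-type $X\uplus[\neg Y]$. A last use of (Call) adds $p:[X\Rightarrow Y]$ to the environment. ∎

**Lemma 5.3 (Types of $U_k^\kappa$).** *The following judgements are derivable.*

1. *(Composition) For every finite, possibly empty, family $(X_i,Y_i,Z_i)_{i\in I}$ of multi-types of depth at most $k-4$,*
$$\vdash U_k^\kappa:\Bigl(\biguplus_{i\in I}[X_i\Rightarrow Y_i,\;Y_i\Rightarrow Z_i]\Bigr)\Rightarrow[X_i\Rightarrow Z_i]_{i\in I}.$$
2. *(Iteration) For all $X,Y,Z$ of depth at most $k-3$,*
$$\vdash U_k^\kappa:\neg\bigl([X\Rightarrow Y]\uplus X\uplus Z\uplus[\neg(Y\uplus Z)]\bigr).$$
3. *(Exit) $\vdash U_k^\kappa:\neg[\,[\,]\Rightarrow[\,]\,]$.*

*Proof.* (1) Lemma 5.2 for $x=q$ and the multi-types $X_i$, $Y_i$, $[\neg Z_i]$, followed by (Abs), gives
$$p:[X_i\Rightarrow Y_i,\;Y_i\Rightarrow Z_i]\;\vdash\;\lambda^\kappa q.P(q):X_i\Rightarrow Z_i.$$
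Apply (Call) to this family. This adds the type $\neg[X_i\Rightarrow Z_i]_{i\in I}$ to those of $p$. Conclude by (Choice) on the first branch and (Abs).

(2) Use Lemma 5.2 for $x=p$, then (Choice) on the second branch and (Abs).

(3) By (Stop), $\lambda^\kappa q.P(q)$ has type $\neg[\,]$. Then (Call) gives $p$ the single type $\neg[\neg[\,]]$, which is $[\,]\Rightarrow[\,]$. Conclude by (Choice) on the first branch and (Abs). ∎

### 5.3. A Multi-Type of Tower Cardinality

For $h\ge1$, put $k:=2h+4$ and
$$t_h:=U_k^\bullet\;\lceil U_{k-1}^\circ\rceil.$$

**Proposition 5.4 (Tower Typing).** *The term $t_h$ has a tight derivation $\Phi$ with $\mathrm{per}(\Phi)\ge\mathrm{tow}(h)$.*

*Proof.* Call a type **available** if both $U_k^\bullet$ and $U_{k-1}^\circ$ have it, in environments that mention only reserved variables. Lemma 5.3(1) yields available types when its parameters have depth at most $2h-1$. Lemma 5.3(2) does so when they have depth at most $2h$.

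*Step 1: chains.* A **chain** of length $w\ge1$ is a sequence $(B_0,\dots,B_w)$ of multi-types. Its **links** are the types $B_{i-1}\Rightarrow B_i$, and its **span** is $B_0\Rightarrow B_w$.

A chain of length $2^w$ has a **derived chain** $(B'_0,\dots,B'_w)$ of length $w$, given by
$$B'_r:=\bigl[\,B_{(i-1)2^r}\Rightarrow B_{i2^r}\,\bigr]_{1\le i\le2^{w-r}}.$$
Thus $B'_0$ is the multiset of links of the original chain, and $B'_w$ is the singleton of its span. Each link $B'_{r-1}\Rightarrow B'_r$ has the form of Lemma 5.3(1), with
$$X_i=B_{(i-1)2^r},\qquad Y_i=B_{(2i-1)2^{r-1}},\qquad Z_i=B_{i2^r}.$$

Let $C_0:=([\,],\dots,[\,])$ be the constant chain of length $\mathrm{tow}(h)$. For $j<h$, let $C_{j+1}$ be the derived chain of $C_j$. Then $C_j$ has length $\mathrm{tow}(h-j)$, and its entries have depth at most $2j$.

Let $L_j$ be the multiset of links of $C_j$, and let $\tau_j$ be its span. Both have depth at most $2j+2$. Moreover $L_0$ has $\mathrm{tow}(h)$ elements, and
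$$\tau_{j+1}=L_j\Rightarrow[\tau_j]\quad(j<h),\qquad\qquad L_h=[\tau_h].$$

All elements of $L_0,\dots,L_h$ are available by Lemma 5.3(1). For $L_0$ we take $I=\emptyset$. For $L_{j+1}$ the parameters are entries of $C_j$, whose depth is at most $2h-2$.

*Step 2: iteration.* Define
$$R_0:=[\,],\qquad\rho_j:=\neg([\tau_j]\uplus R_j)\quad(j\le h),\qquad R_{j+1}:=L_j\uplus R_j\uplus[\rho_j]\quad(j<h).$$
By induction, $d(R_j)\le2j+1$ and $d(\rho_j)\le2j+3$.

The type $\rho_0$ is available by Lemma 5.3(3). For $j<h$, apply Lemma 5.3(2) to $X=L_j$, $Y=[\tau_j]$ and $Z=R_j$, which have depth at most $2h$. It shows that
$$\neg\bigl([\tau_{j+1}]\uplus L_j\uplus R_j\uplus[\rho_j]\bigr)=\rho_{j+1}$$
is available. Hence every element of every $R_j$ is available.

*Step 3: the application.* Let $M:=[\tau_h]\uplus R_h$. The type $\rho_h=\neg M$ is available, so $\vdash U_k^\bullet:\neg M$. All elements of $M$ are available, so $\vdash U_{k-1}^\circ:M$.

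The term $U_{k-1}^\circ$ has sort $A_k^\circ$, and $d(M)\le2h+2\le k$. So Lemma 5.1(1) gives $\vdash\lceil U_{k-1}^\circ\rceil:M$. Rule appC then yields a derivation $\Phi$ of $t_h:\mathsf s$. Its environment assigns only $\mathsf s$ to reserved variables, so $\Phi$ is tight.

The multi-type $M$ contains $L_0$. Thus $\Phi$ has at least $\mathrm{tow}(h)$ disjoint subderivations for the argument. Each ends with (Abs) and therefore contains a persistent rule. ∎

## 6. The Size of Valleys

We now combine the short peaks of Section 4 with the derivation of Section 5.

**Theorem 6.1 (Lower Bound).** *For every $h\ge1$, the term $t_h$ has size at most $130h+365$ and is the source of a peak of length $24h+59$. The ends of this peak have exactly one common reduct, whose size is at least $\mathrm{tow}(h)$. For all sufficiently large $h$, each end needs at least $\mathrm{tow}(h-3)$ steps to reach it.*

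*Proof.* Recall that $k=2h+4$. By (2),
$$|t_h|\le1+(30k+67)+(30k+37)+5k=130h+365.$$
By (2) again, Proposition 4.4 gives a peak of length $1+2(6k+5)=24h+59$. Its ends have a common reduct by confluence, and every common reduct is normal. So the only one is the normal form $N$ of $t_h$.

Transport the derivation of Proposition 5.4 along a reduction $t_h\to^*N$. By Proposition 3.2(1), it remains tight and its counter $\mathrm{per}$ does not change. Lemma 3.3(2) then gives $|N|\ge\mathrm{tow}(h)$.

Suppose an end reduces to $N$ in $v$ steps. By (1),
$$\mathrm{tow}(h)\le|t_h|^{2^{\,24h+59+v}}.$$
Taking logarithms twice gives $v\ge\mathrm{tow}(h-2)-O(h)$, which exceeds $\mathrm{tow}(h-3)$ for large $h$. ∎

The upper bound follows the proof of confluence by Tait and Martin-Löf (see [Tak95]). We measure only the nesting of the applications that the peak actually contracts.

**Theorem 6.2 (Upper Bound).** *For $m\ge2$ and $n\ge1$, we have $\mathrm{vs}(m,n)\le m^{\mathrm{tow}(3n+2)}$.*

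*Proof.* Consider a peak of length $n$ with source $t$, where $|t|\le m$. Give distinct labels to the applications of $t$, and let reduction copy the labels. **Mark** a label if it occurs at the root of a redex contracted in the peak. At most $2n$ labels are marked.

Let $\mu(r)$ be the greatest number of marked applications on a branch of $r$. Then $\mu(t)\le2n$ and $\mu(r\{x:=u\})\le\mu(r)+\mu(u)$.

Let $\Rrightarrow$ be parallel reduction restricted to marked redexes, on terms that record only which applications are marked. If every unmarked application $r\,u$ is written $f\,r\,u$ for a fresh variable $f$, then $\Rrightarrow$ becomes ordinary parallel reduction. It therefore has the diamond property. We claim that $r\Rrightarrow r'$ implies:

- (a) $\mu(r')\le2^{\mu(r)}-1$;
- (b) $|r'|\le|r|^{2^{\mu(r)}}$;
- (c) $r$ reduces to $r'$ in at most $|r|$ ordinary steps.

The proof is by induction on the parallel step. Variables are immediate.

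For a constructor that is not contracted, (b) follows from $1+a^E+b^E\le(1+a+b)^E$ for $E\ge1$. Item (a) is immediate unless the constructor is a marked application. In that case it follows from $1+(2^{\mu(r)-1}-1)\le2^{\mu(r)}-1$.

For a contracted redex $r=(\lambda x.r_1)\,r_2\Rrightarrow r_1'\{x:=r_2'\}$, both $\mu(r_1)$ and $\mu(r_2)$ are at most $\mu(r)-1$. Adding the two bounds in (a), and multiplying those in (b), gives the claim.

For (c), in all cases reduce the subterms first and contract the root last.

Now complete the peak to an $n\times n$ grid of parallel steps. Put $H_j:=\mathrm{tow}(n+1+j)$, so that $H_0\ge\max(4,2n)$. Every term of the grid is reached from $t$ in some number $j\le2n$ of parallel steps. By (a) and (b), it satisfies $\mu\le H_j$ and has size at most $m^{H_1\cdots H_j}$. By (c), each side of the valley has length at most
$$n\cdot m^{H_1\cdots H_{2n}}\le m^{H_0H_1\cdots H_{2n}}.$$
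Since $H^2\le2^H$ for $H\ge4$, induction gives $H_0\cdots H_j\le H_{j+1}$. The exponent is thus at most $H_{2n+1}=\mathrm{tow}(3n+2)$. ∎

**Corollary 6.3 (The Cost of Confluence).** *For all sufficiently large $n$ and all $m\ge6n$,*
$$\mathrm{tow}(\lfloor n/24\rfloor-6)\;\le\;\mathrm{vs}(m,n)\;\le\;m^{\mathrm{tow}(3n+2)}.$$
*In particular, $\mathrm{vs}(6n,n)$ is a tower of height $\Theta(n)$, and $\mathrm{vs}$ has no elementary bound.*

*Proof.* For $h=\lfloor n/24\rfloor-3$, we have $24h+59\le n$ and $130h+365\le6n$. Apply Theorems 6.1 and 6.2. ∎

The same peaks work in several other calculi.

**Corollary 6.4 (Other Calculi).** *The lower bound of Corollary 6.3 also holds for:*

1. *the simply typed λ-calculus;*
2. *the non-erasing λI-calculus;*
3. *Plotkin's call-by-value rule $\beta_v$, closed under all contexts;*
4. *βη-reduction.*

*Proof.* (1) Forget the colours of sorts, and take $\mathtt z:o$, $\mathtt g_\kappa:o\to o$ and $\mathtt c:o\to o\to o$. Then $t_h$ is simply typed.

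(2) Every abstraction of $t_h$ uses its variable.

(3) The peak consists of value steps, and every $\beta_v$-valley is a β-valley.

(4) Every abstraction of $t_h$ has the form $\lambda x.\mathtt g_\kappa\,r$ where $r$ is an application. Substitution preserves this property. So does β-reduction, because a contractum is an application headed by a tag. Hence no reduct of $t_h$ contains an η-redex. ∎

Finally, recall that every $\Pi_2$ theorem of elementary arithmetic $\mathrm I\Delta_0+\exp$ has witnesses bounded by an elementary function (see [HP93]). We code a reduction as the list of its terms in any usual way. The statement that every peak can be closed by a valley is then $\Pi_2$.

**Corollary 6.5 (Unprovability).** *Elementary arithmetic does not prove that β-reduction is confluent.*

*Proof.* By (1), the code of the peak of Theorem 6.1 is bounded by an elementary function of $h$. Every valley for it contains a term of size at least $\mathrm{tow}(h)$. So the witnesses have no elementary bound. ∎

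## 7. Conclusions

Closing a peak of length $n$ in the λ-calculus can require a tower of exponentials of height proportional to $n$, already for sources of linear size. Up to a constant factor in the height, the proof of confluence by parallel reduction is therefore optimal. When one of the terms is normal, a single exponential suffices.

The lower bound and the exponential bound both come from subject reduction and expansion in one non-idempotent type system. The consuming counter grows slowly under expansion, which bounds the distance to a normal form. The persistent counter is invariant, which turns the cardinality of a multi-type into a lower bound on the size of a common reduct.

Two finer questions remain. The constant in the height of the tower is not determined, and we have not tried to optimise either $1/24$ or $3$. Also, our sources grow with $n$. We do not know whether a single term can be the source of peaks with valleys of tower length for every $n$.
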